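\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A Polytope Combinatorics for Reductive Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson computed weight multiplicities and tensor product multiplicities by counting the MV-polytopes that fit inside a Weyl polytope. We determine exactly when a rule of this kind exists for restriction to a connected reductive subgroup $H$ of a semisimple group $G$: each simple coroot of $H$ must involve at most two simple coroots of $G$. For every $H$ there is such a rule on suitable translates of the dominant cone, even after tensoring with an arbitrary simple highest weight module. Chamber by chamber, we obtain all branching multiplicities for all subgroups of maximal rank and all symmetric subgroups.
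\end{abstract}

\maketitle

\section{Introduction}

In Anderson's theorem~\cite{A}, one collection of polytopes serves all irreducible representations of a semisimple group $G$. The highest weight enters only through the question of which polytopes fit inside its Weyl polytope. The theorem solves two branching problems, for the maximal torus of $G$ and for the diagonal of $G\times G$. We ask how much of it survives for an arbitrary connected reductive subgroup.

Theorem~\ref{thm:local} gives a polytope rule for every subgroup on a translated cone of highest weights, and specializes to both parts of Anderson's theorem. For subgroups of maximal rank it accounts for every multiplicity. Theorem~\ref{thm:global} gives a necessary and sufficient condition for a single rule to work on the whole dominant cone. Theorem~\ref{thm:sym} treats symmetric subgroups. These are stated in section~\ref{sec:statement} and illustrated in sections~\ref{sec:subgroups} and~\ref{sec:calculations}.

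The polytopes are by now well understood. Kamnitzer described them by tropical Pl\"ucker relations and identified their crystal structure~\cite{K1,K2}, which gives the rule for Levi subgroups. There are versions for affine types~\cite{BKT} and for several tensor factors~\cite{GS}. Baumann, Kamnitzer and Knutson~\cite{BKK} showed that the MV-cycles give a basis of the functions on a maximal unipotent subgroup that is adapted to tensor product multiplicity spaces. Bases with such properties were constructed earlier by Mathieu, Lusztig and Kashiwara.

For other subgroups there are rules of other kinds. We mention the path rule for $Sp_{2n}\subset SL_{2n}$~\cite{ST,NSW} and Fei's polyhedral formulas for this and several exceptional pairs~\cite{Fe}. Closer in spirit to Theorem~\ref{thm:local}, Molev and Yakimova~\cite{MY} and Gornitskii~\cite{Go} index multiplicity spaces by leading monomials. Our point is that the leading terms can be found once, independently of the highest weight, and then sorted by containment alone. Our collections are produced by linear algebra and freeness theorems. We do not obtain a closed combinatorial description of them comparable to Kamnitzer's.

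Section~\ref{sec:background} contains background. Theorem~\ref{thm:local} is proved in section~\ref{sec:local}, using category $\mathcal O$. The geometry behind the other two theorems is in section~\ref{sec:zeros}. The last section draws some inequalities from the rule, including inequalities for Kronecker coefficients.

\section{Statement of Results}
\label{sec:statement}

Let $G$ be a simply connected semisimple complex group of rank $r$, and $H$ a connected reductive subgroup. Choose maximal tori and Borel subgroups $T_H\subset B_H\subset H$ and $T\subset B\subset G$ with $T_H\subset T$ and $B_H\subset B$. The unipotent radicals are $N_H\subset N$. We write $\alpha_i$, $\omega_i$ and $W$ for the simple roots, fundamental weights and Weyl group of $G$.

For a weight $\lambda=\sum\lambda_i\omega_i$, let $|\lambda|=\sum\lambda_i$ and let $\bar\lambda$ be its restriction to $T_H$. \emph{Inequalities and maxima of weights are taken coordinatewise}, so $\lambda\ge\kappa$ means that $\lambda-\kappa$ is dominant. The irreducible representations of $G$ and $H$ are denoted $V_\lambda$ and $Z_\nu$.

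Let $\MV$ be the set of MV-polytopes of $G$, placed with highest vertex at the origin. For a character $\delta$ of $T_H$, let $\MV_\delta$ consist of those whose lowest vertex restricts to $-\delta$. We say that $P$ \emph{fits} $\lambda$ if
\[
P+\lambda\subseteq\conv(W\lambda).
\]

For any complex weight $\mu\in\mathfrak t_H^*$, let $M(\mu)$ be the Verma module of $\h$ and $L(\mu)$ its simple quotient. Call $\nu$ \emph{weakly dominant} if $\operatorname{Re}\pair{\nu+\rho_H}{\beta^\vee}\ge0$ for every simple root $\beta$ of $H$. For such $\nu$ consider the composition multiplicity
\[
c_{\lambda\mu}^\nu=[V_\lambda\otimes L(\mu):L(\nu)].
\]
When $\mu$ and $\nu$ are dominant characters of $T_H$, this is the multiplicity of $Z_\nu$ in $V_\lambda\otimes Z_\mu$. The branching multiplicities are the case $\mu=0$.

\begin{theorem}
\label{thm:local}
Fix $\mu\in\mathfrak t_H^*$ and a character $\delta$ of $T_H$, and write $\nu=\bar\lambda+\mu-\delta$.
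\begin{enumerate}
\item Let $\kappa$ be a dominant weight of $G$ such that $\bar\kappa+\mu-\delta$ is weakly dominant. There is a subset $\MV(\mu,\delta,\kappa)\subseteq\MV_\delta$ (Definition~\ref{def:family}) such that, for every $\lambda\ge\kappa$,
\[
c_{\lambda\mu}^{\nu}=\#\{P\in\MV(\mu,\delta,\kappa)\mid P+\lambda\subseteq\conv(W\lambda)\}.
\]
\item If $H$ has maximal rank, a single subset $\MV(\mu,\delta)\subseteq\MV_\delta$ gives this formula for all dominant $\lambda$ such that $\operatorname{Re}(\nu+\rho_H)$ lies in the closed Weyl chamber of $B$. Every weakly dominant $\nu$ satisfies this condition for one of the finitely many $B$ containing $B_H$.
\end{enumerate}
\end{theorem}

For $H=T$ and $\kappa=0$, the subset is all of $\MV_\delta$. For $H=G$ and $\mu$ dominant integral, it consists of the $P$ with $P+\lambda\subseteq\conv(-W\mu)+\nu$. These are the two parts of Anderson's theorem.

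For $H=G$ and general $\mu$, the number $c_{\lambda\mu}^\nu$ is the multiplicity of $V_\lambda^*$ in the module of $\g$-finite linear maps from $M(\nu)$ to $L(\mu)$. Every irreducible Harish-Chandra module of the complex group $G$ has this form~\cite{BG}, so its $K$-type multiplicities are among the numbers counted.

One would like to dispense with $\kappa$ and with the chambers. The next theorem says when this can be done for branching. The \emph{support} of a simple root $\beta$ of $H$ is
\[
\supp\beta=\{i\mid\pair{\bar\omega_i}{\beta^\vee}\ne0\},
\]
the set of simple coroots of $G$ that occur in $\beta^\vee$. We allow $\lambda$ to range over any face $\Lambda_I=\sum_{i\in I}\mathbb Z_{\ge0}\,\omega_i$ of the dominant cone. The main case is $I=\{1,\dots,r\}$.

\begin{theorem}
\label{thm:global}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is a set $\mathcal S\subseteq\MV$, with a character $\delta(P)$ of $T_H$ attached to each member, such that for every $\lambda\in\Lambda_I$
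\[
V_\lambda|_H\;\cong\bigoplus_{P\in\mathcal S,\ P+\lambda\subseteq\conv(W\lambda)}Z_{\bar\lambda-\delta(P)}.
\]
\item[(b)] For some $\kappa\in\Lambda_I$, such a formula holds for all $\lambda\in\kappa+\Lambda_I$, with $\mathcal S$ a family of labelled MV-polytopes in which repetition is allowed.
\item[(c)] Under the embeddings $V_\lambda\subset\C[N]$ of section~\ref{sec:background}, there is a linearly independent set of $T_H$-weight vectors that contains a basis of $V_\lambda^{N_H}$ for every $\lambda\in\Lambda_I$.
\item[(d)] Every simple root $\beta$ of $H$ has $|I\cap\supp\beta|\le2$.
\end{enumerate}
\end{theorem}

In (a) the label need not be given by the lowest vertex. For instance, Anderson's tensor product rule uses the polytopes $P\times(-P-\delta)$ of $G\times G$, where $P$ has lowest vertex $-\delta$, and their label is $\delta$ rather than $2\delta$.

Symmetric subgroups need not have maximal rank and need not satisfy (d). They still have a rule in each chamber.

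\begin{theorem}
\label{thm:sym}
Let $H$ be the fixed subgroup of an involution $\theta$ of $G$, and regard weights of $T_H$ as $\theta$-fixed real weights of $T$. Let $B$ be $\theta$-stable. For each $\delta$ there is a finite family of MV-polytopes, possibly with repetitions, with this property: whenever $\nu=\bar\lambda-\delta$ lies in the closed Weyl chamber of $B$, the multiplicity of $Z_\nu$ in $V_\lambda$ is the number of members that fit $\lambda$. Every dominant weight of $H$ lies in the closed chamber of some $\theta$-stable $B\supset B_H$.
\end{theorem}

\section{Examples of Subgroups}
\label{sec:subgroups}

Condition (d) holds for every $H$ when $|I|\le2$. In the rest of this section $I=\{1,\dots,r\}$. The condition depends on the choice of $B$. It holds for a suitable $B$ in the following cases, with roots numbered as in Bourbaki.
\begin{itemize}
\item Levi subgroups, where each support is a single node.
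\item Fixed subgroups of diagram involutions, where the supports are the orbits. These include $G\subset G\times G$, $Sp_{2n}\subset SL_{2n}$, $SO_{2n+1}\subset SL_{2n+1}$ and $F_4\subset E_6$.
\item $Spin_{2n}\subset Spin_{2n+1}$, with simple roots $\alpha_1,\dots,\alpha_{n-1},\alpha_{n-1}+2\alpha_n$.
\item $Sp_{2p}\times Sp_{2q}\subset Sp_{2p+2q}$, with the last $2\min(p,q)$ coordinates of $T$ assigned alternately to the two factors.
\item $Spin_9\subset F_4$, with simple roots $\alpha_2,\alpha_1,\alpha_2+2\alpha_3,\alpha_4$.
\item $G_2\subset Spin_7$, with supports $\{1,3\}$ and $\{2\}$.
\end{itemize}
It fails for $G\subset G\times G\times G$, for $G_2\subset Spin_8$, and for the principal three-dimensional subgroup when $r\ge3$. In these cases $N_H$ contains a regular unipotent element, so $B$ is unique.

The following shows that the chambers in part 2 of Theorem~\ref{thm:local} are needed.

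\begin{proposition}
Let $G$ be simply laced and $H$ of maximal rank. Then (d) holds for some $B$ if and only if $H$ is a Levi subgroup.
\end{proposition}

\begin{proof}
Assume (d). Each simple root of $H$ is either $\alpha_i$ or $\alpha_i+\alpha_j$ with $i,j$ adjacent. Colour the Dynkin diagram with two colours, and change the signs of the basis vectors $\alpha_i$ of one colour. Up to sign, the simple roots of $H$ become basis vectors and differences of basis vectors. Their matrix is totally unimodular, so they generate a saturated sublattice. A root of $G$ in their rational span is therefore a vector of norm $2$ in the root lattice of $H$, and hence a root of $H$. So $H$ is a Levi subgroup. The converse was noted above.
\end{proof}

\section{Examples of Multiplicity Calculations}
\label{sec:calculations}

We use the description of $V_\lambda$ recalled in the next section. It is the space of $f\in\C[N]$ such that $f(\exp(se_i)n)$ has degree at most $\lambda_i$ in $s$, for each $i$. The group $N_H$ acts by right translation.

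\subsection{Example: $SO_3\subset SL_3$}
Let $x,y,z$ be the entries $(1,2)$, $(2,3)$, $(1,3)$ of a matrix in $N$, and let $\n_H$ be spanned by $e_1+e_2$. The invariants form the polynomial ring on $u=x-y$ and $q_1=x^2-2z$. Put $q_2=u^2-q_1$. The monomials $q_1^aq_2^bu^c$ with $c\in\{0,1\}$ are a basis, and the two degrees in $s$ of such a monomial are $2a+c$ and $2b+c$. Within one weight space either degree determines the monomial, so this basis satisfies (c).

Thus $\mathcal S$ may be taken to consist of the (possibly degenerate) hexagons $\conv(Wd)-d$ with $d_1\equiv d_2\equiv c\pmod 2$. Each one that fits $\lambda$ contributes the representation of spin $|\lambda|-|d|+c$. For $\lambda=(2,2)$ five of them fit, with spins $4,3,2,2,0$. The dimensions add up to $27$.

\subsection{Example: type $A_1^4$ in $Spin_8$}
Let $H$ have simple roots $\alpha_1,\alpha_3,\alpha_4$ and the highest root $\gamma$. Take $\mu=0$ and $\delta=\gamma$. The chamber condition of Theorem~\ref{thm:local} reads $\lambda_2\ge2$.

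The space $N/N_H$ is $\C^2\otimes\C^2\otimes\C^2$. On it $e_1,e_3,e_4$ act linearly and $e_2$ acts by a translation. The functions of weight $-\gamma$ are spanned by the zero weight vectors of the four summands of the space of quadratic forms. These summands have highest weights $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ and $(2,2,2)$. So $\MV(0,\gamma)$ consists of four of the fifteen polytopes in $\MV_\gamma$. For $\lambda_2\ge2$ they fit, respectively, when $\lambda_1>0$, when $\lambda_3>0$, when $\lambda_4>0$, and when all three hold.

No family works outside the chamber as well. It would have four members with these same conditions on $\lambda_1,\lambda_3,\lambda_4$. A member fitting $\omega_1+\omega_3$ would then fit $2\omega_1$ or $2\omega_3$. But the multiplicities of $Z_{\lambda-\gamma}$ at these three weights are $1,0,0$.

\section{The MV-basis and Rees Modules}
\label{sec:background}

\subsection{Functions on $N$}
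Let $\lambda$ be dominant, and let $\nabla_\lambda$ be the dual Verma module of $\g$ with highest weight $\lambda$. Send $v\in\nabla_\lambda$ to the function whose value at $n$ is the highest weight coefficient of $nv$. This identifies $\nabla_\lambda$ with $\C[N]$, on which $N$ acts by right translation. Put
\[
F_i^k=\{f\in\C[N]\mid f(\exp(se_i)n)\text{ has degree at most $k$ in $s$}\}.
\]
Then $F_i^{\lambda_i}$ is a $\g$-submodule of $\nabla_\lambda$, being the annihilator of the Verma submodule of highest weight $\lambda-(\lambda_i+1)\alpha_i$. Moreover $V_\lambda=\bigcap_iF_i^{\lambda_i}$. The use of this model for branching goes back to Zhelobenko~\cite{Z}; see~\cite{Fr} for a recent approach to the resulting algebras.

We need the following facts from~\cite{A,K1,K2,BKK}. The space $\C[N]$ has a basis $(b_P)_{P\in\MV}$, in which the weight of $b_P$ is the lowest vertex of $P$. Each $F_i^k$ is spanned by part of this basis. Let $\eps_i(P)$ be the least $k$ with $b_P\in F_i^k$, and let $\eps(P)=\sum\eps_i(P)\omega_i$. Then
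\begin{equation}
\label{eq:fit}
P\text{ fits }\lambda\iff b_P\in V_\lambda\iff\eps(P)\le\lambda.
\end{equation}
For dominant $d$, the polytope $\conv(Wd)-d$ is an MV-polytope with $\eps=d$. Finally, for a dominant weight $\mu$ of $G$, the functions of weight $-\delta$ killed by all the $e_i^{\mu_i+1}$ are spanned by the $b_P$ of that weight with $P+\delta-\mu\subseteq\conv(-W\mu)$. This last fact is used only for the comparison with Anderson's theorem.

\subsection{Rees modules}
Multiplication in $\C[N]$ makes $\cV=\bigoplus_\lambda V_\lambda$ into a $G$-algebra, the ring of functions on the basic affine space of $G$. It is finitely generated, factorial and Cohen--Macaulay~\cite{VP,P,Gr}. Let $x_i\in V_{\omega_i}$ be the constant function $1$, a highest weight vector. Multiplication by $x_i$ is the inclusion $V_\lambda\subset V_{\lambda+\omega_i}$. By~\eqref{eq:fit}, $\cV$ is free over $\C[x_1,\dots,x_r]$. In particular any set of the $x_i$ is a regular sequence in $\cV$.

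Fix $I$ and $\kappa\in\Lambda_I$. Let $R=\C[x_i\mid i\in I]$, and let $\m$ be the ideal generated by these $x_i$. A subspace $A\subseteq\C[N]$ has a graded $R$-module
\[
\Rees(A)=\bigoplus_{\lambda\in\kappa+\Lambda_I}A\cap V_\lambda.
\]
Suppose this module is free, with a homogeneous basis whose members $f$ have degrees $d(f)$. Then
\begin{equation}
\label{eq:basis}
\{f\mid d(f)\le\lambda\}\text{ is a basis of }A\cap V_\lambda\qquad(\lambda\in\kappa+\Lambda_I).
\end{equation}
In view of~\eqref{eq:fit}, freeness is what a polytope rule requires.

Recall that the \v Cech complex of an $R$-module $M$ has in degree $p$ the sum of the localizations $M[x_i^{-1}\mid i\in S]$ over the subsets $S\subseteq I$ of size $p$. The following tests are standard. For filtered vector spaces the second is closely related to criteria of J\'onsson~\cite{J} and Klyachko~\cite{Kl}.

\begin{proposition}
\label{prop:tests}
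Let $M$ be a graded $R$-module with degrees in $\kappa+\Lambda_I$, not necessarily finitely generated.
\begin{enumerate}
\item If $\Tor_1^R(M,\C)=0$, then any homogeneous lift of a homogeneous basis of $M/\m M$ is an $R$-basis of $M$.
\item If the \v Cech complex of $M$ has cohomology only in degree $|I|$, then $\Tor_1^R(M,\C)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The degrees are bounded below, so Nakayama's lemma applies. The lifts define a surjection from a free module onto $M$. Its kernel $M'$ has $M'/\m M'=\Tor_1^R(M,\C)=0$, so $M'=0$.

(2) Place the Koszul complex of the $x_i$ in degrees $-|I|,\dots,0$, and tensor it with the \v Cech complex. It becomes acyclic when any $x_i$ is inverted. Hence the total complex has cohomology $\Tor_k^R(M,\C)$ in degree $-k$. By hypothesis, the total complex is quasi-isomorphic to a complex in degrees $0,\dots,|I|$.
\end{proof}

\section{Proof of the Multiplicity Rule (Theorem 1)}
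\label{sec:local}

Here $I=\{1,\dots,r\}$, and $\mu,\delta,\kappa$ are as in part 1 of the theorem. The graded dual $L(\mu)^*$ is generated over $U(\n_H)$ by a lowest weight vector. Let $\mathfrak a\subset U(\n_H)$ be the annihilator of that vector. Put
\[
E=\operatorname{span}\{b_P\mid P\in\MV_\delta\},\qquad A=\{f\in E\mid\mathfrak af=0\}.
\]
Neither space involves $\lambda$. For $\mu=0$, the space $A$ consists of the $N_H$-invariant functions of weight $-\delta$.

\begin{definition}
\label{def:family}
For $P\in\MV_\delta$ let $d(P)=\max(\eps(P),\kappa)$. Order $\MV_\delta$ by increasing $|d(P)|$, breaking ties in any fixed way. The leading polytope of a nonzero $f\in E$ is the last $P$ such that $b_P$ occurs in $f$. Let $\MV(\mu,\delta,\kappa)$ be the set of leading polytopes of the nonzero elements of $A$.
\end{definition}

If $H=T$, then $A=E$. If $H=G$ and $\mu$ is dominant integral, then $\mathfrak a$ is the left ideal generated by the $e_i^{\mu_i+1}$. In both cases $A$ is spanned by basis vectors, and the definition gives Anderson's collections.

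\begin{proposition}
\label{prop:exact}
Let $\nu$ be weakly dominant. On $\h$-modules $X$ that are $\mathfrak t_H$-semisimple and locally $\n_H$-finite, the functor
\[
\Phi_\nu(X)=\{v\in X_{\nu-\mu}\mid\mathfrak av=0\}
\]
is exact. Also $\dim\Phi_\nu(V_\lambda)=c_{\lambda\mu}^\nu$.
\end{proposition}

\begin{proof}
An element of $\Phi_\nu(X)$ is the same as an $\n_H$-homomorphism $L(\mu)^*\to X$ that raises weights by $\nu$. Such a map has finite rank, since $X$ is locally $\n_H$-finite. So it is an $\n_H$-invariant vector of weight $\nu$ in $X\otimes L(\mu)$. This gives a natural isomorphism
\[
\Phi_\nu(X)\cong\Hom_\h(M(\nu),X\otimes L(\mu)).
\]
Every finitely generated submodule of $X\otimes L(\mu)$ lies in category $\mathcal O$ for $\h$. Since $\nu$ is weakly dominant, $M(\nu)$ is the projective cover of $L(\nu)$ in that category~\cite[3.8, 3.9]{H}. Both statements follow.
\end{proof}

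In particular $c_{\lambda\mu}^\nu=\dim(A\cap V_\lambda)$ for $\lambda\ge\kappa$ and $\nu=\bar\lambda+\mu-\delta$. This $\nu$ is weakly dominant because each $\bar\omega_i$ is dominant for $H$.

\begin{proposition}
\label{prop:split}
The module $\Rees(A)$ is free, and the map
\[
\Rees(A)/\m\Rees(A)\longrightarrow\Rees(E)/\m\Rees(E)
\]
is injective.
\end{proposition}

\begin{proof}
We compute \v Cech complexes one degree at a time. Let $\eta$ be any integral weight of $G$. Put $\lambda=\max(\eta,\kappa)$ and $\nu=\bar\lambda+\mu-\delta$. Let $X_i=F_i^{\eta_i}$ if $\eta_i\ge\kappa_i$, and $X_i=0$ otherwise. All the $X_i$ are $\g$-submodules of the one module $\nabla_\lambda$. Signed inclusions therefore give a complex of $\g$-modules
\[
C^p=\bigoplus_{|S|=p}\ \bigcap_{i\notin S}X_i\qquad(0\le p\le r),
\]
with $C^r=\nabla_\lambda$.

As a complex of vector spaces, $C^\bullet$ splits according to the basis $(b_P)$. The vector $b_P$ occurs in the term $S$ exactly when $S\supseteq\{i\mid b_P\notin X_i\}$. The resulting summand is acyclic unless this set is all of $I$, in which case it is concentrated in degree $r$. So $C^\bullet$ has cohomology only in degree $r$.

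Inverting $x_i$ in a Rees module removes the $i$th degree condition. Hence the degree $\eta$ part of the \v Cech complex of $\Rees(E)$ is the $\mathfrak t_H$-weight space $C^\bullet_{\nu-\mu}$, and that of $\Rees(A)$ is $\Phi_\nu(C^\bullet)$. By Proposition~\ref{prop:exact}, both have cohomology only in degree $r$. The map between these cohomology groups is the inclusion
\[
\Phi_\nu(H^r(C^\bullet))\subseteq H^r(C^\bullet)_{\nu-\mu}.
\]
By the long exact sequence, the \v Cech complex of $\Rees(E)/\Rees(A)$ also has cohomology only in degree $r$.

Proposition~\ref{prop:tests} now shows that $\Tor_1^R(-,\C)$ vanishes on $\Rees(A)$ and on $\Rees(E)/\Rees(A)$. The first vanishing gives freeness and the second gives injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By~\eqref{eq:fit}, the degree $d$ part of $\Rees(E)/\m\Rees(E)$ has as basis the finitely many $b_P$ with $d(P)=d$. By Proposition~\ref{prop:split}, the degree $d$ part of $\Rees(A)/\m\Rees(A)$ is a subspace of it. Choose a basis of this subspace with distinct leading polytopes, and lift it to $A\cap V_d$. Doing so for every $d\ge\kappa$ gives an $R$-basis of $\Rees(A)$.

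Lifting adds only terms $b_P$ with $d(P)\le d$ and $d(P)\ne d$, and these come earlier in the order. So each basis element $f$ has a leading polytope $P_f$ with $d(P_f)=d(f)$, and the $P_f$ are all distinct. By~\eqref{eq:basis} the $f$ form a basis of $A$. Therefore the $P_f$ are exactly the members of $\MV(\mu,\delta,\kappa)$.

For $\lambda\ge\kappa$, the condition $d(f)\le\lambda$ is equivalent to $\eps(P_f)\le\lambda$, that is, to $P_f$ fitting $\lambda$. By~\eqref{eq:basis}, the number of such $f$ is $\dim(A\cap V_\lambda)=c_{\lambda\mu}^\nu$. This proves part 1.

For part 2 we have $T_H=T$. Let $\kappa_i$ be the least nonnegative integer with
\[
\kappa_i\ge\operatorname{Re}\pair{\delta-\mu-\rho_H}{\alpha_i^\vee}.
\]
A dominant $\lambda$ satisfies $\lambda\ge\kappa$ exactly when $\operatorname{Re}(\nu+\rho_H)$ lies in the closed chamber of $B$. The closed chamber of $B_H$ is the union of the closed chambers of the Borel subgroups of $G$ containing $B_H$. So $\kappa+\mu-\delta$ is weakly dominant, part 1 applies, and every weakly dominant $\nu$ is reached by some $B$.
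\end{proof}

\section{Zeros of the Highest Weight Vectors}
\label{sec:zeros}

The preceding argument needs $\nu$ to stay weakly dominant on the whole translated cone. We now let it cross those walls of $H$ whose supports are small. The reason this is harmless is a dimension count. A wall corresponds to a boundary stratum of codimension two in the affine closure of $H/N_H$, and two equations may vanish there without spoiling a complete intersection.

\begin{theorem}
\label{thm:free}
Let $J_0$ be a set of simple roots of $H$, each with $|I\cap\supp\beta|\le2$. Let $\kappa\in\Lambda_I$, and let $\delta$ be a character of $T_H$. Assume that, for $\lambda\in\kappa+\Lambda_I$, the weight $\bar\lambda-\delta$ is dominant for $H$ whenever it is dominant for $J_0$. If $A\subset\C[N]$ is the space of $N_H$-invariants of weight $-\delta$, then $\Rees(A)$ is free over $R$.
\end{theorem}

\begin{proof}
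Let $Q\supseteq B_H$ be the parabolic subgroup of $H$ whose Levi factor $K\supseteq T_H$ has simple roots $J_0$. Let $Y_K=\Spec\C[K/(K\cap N_H)]$. Its coordinate ring is $\bigoplus_\nu(Z^K_\nu)^*$, where $\nu$ runs over the $J_0$-dominant characters and $Z^K_\nu$ is the irreducible $K$-module. The grading by $\nu$ comes from right translation by $T_H$.

We use the standard description of this variety~\cite{VP,P}. It has rational singularities, so it is Cohen--Macaulay. Its $K$-orbits are indexed by the subsets $J\subseteq J_0$. The orbit $Ky_J$ has codimension $|J|+n_J$, where $n_J$ is the number of positive roots in the span of $J$. In particular this codimension is at least $2|J|$. If $v$ is a highest weight vector of weight $\nu$, the map $k\mapsto kv$ extends to $Y_K$. Its value at $y_J$ is $v$ if $\nu$ is orthogonal to $J$, and $0$ otherwise.

Let $Y=H\times^QY_K$, where $Q$ acts through $K$, and let $X=\Spec\cV$. The variety $X\times Y$ is Cohen--Macaulay. The unipotent radical of $Q$ acts trivially on the $K$-module generated by $x_i$. So $h\mapsto hx_i$ extends to an $H$-equivariant map $Y\to V_{\omega_i}\subset\cV$. We regard it as an $H$-invariant function $\tilde x_i$ on $X\times Y$, of bidegree $(\omega_i,\bar\omega_i)$.

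Let $I'\subseteq I$. We claim that the common zeros of the $\tilde x_i$ with $i\in I'$ have codimension at least $|I'|$. Consider the stratum of $Y$ indexed by $J$, and let $I''=I'\cap\bigcup_{\beta\in J}\supp\beta$. This stratum has codimension at least $2|J|\ge|I''|$. Over its point $[h,y_J]$, the functions $\tilde x_i$ with $i\in I'\setminus I''$ restrict to the functions $hx_i$ on $X$. These form a regular sequence, so their common zeros have codimension $|I'\setminus I''|$ in $X$. Adding the two codimensions proves the claim. Hence the Koszul complex of sheaves defined by $(\tilde x_i)_{i\in I'}$ is exact in positive homological degrees.

Now fix $\lambda\in\kappa+\Lambda_I$. Put $\nu=\bar\lambda-\delta$ and $I'=\{i\in I\mid\lambda_i>\kappa_i\}$, and write $\omega_S=\sum_{i\in S}\omega_i$. Push the Koszul complex forward along the affine morphism $X\times Y\to H/Q$, and take the part of bidegree $(\lambda,\nu)$. We get a complex of vector bundles, exact in positive degrees, with $p$th term
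\[
\bigoplus_{S\subseteq I',\ |S|=p}V_{\lambda-\omega_S}\otimes\mathcal Z_{\nu-\bar\omega_S}.
\]
Here $\mathcal Z_\xi=H\times^Q(Z^K_\xi)^*$ if $\xi$ is $J_0$-dominant, and $\mathcal Z_\xi=0$ otherwise.

Each $\lambda-\omega_S$ lies in $\kappa+\Lambda_I$. By hypothesis, then, every nonzero $\mathcal Z_\xi$ that appears has $\xi$ dominant for $H$. By the Borel--Weil--Bott theorem it has sections $Z_\xi^*$ and no higher cohomology. So the complex of global sections is exact in positive degrees. The same holds for its $H$-invariants, since $H$ is reductive.

Evaluation at the base point of $Y$ identifies the invariants in the term $S$ with $A\cap V_{\lambda-\omega_S}$, and multiplication by $\tilde x_i$ with multiplication by $x_i$. When $\mathcal Z_{\nu-\bar\omega_S}=0$, both spaces vanish. The complex of invariants is thus the degree $\lambda$ part of the Koszul complex of $\Rees(A)$; subsets $S\not\subseteq I'$ contribute nothing to the latter. Therefore $\Tor_1^R(\Rees(A),\C)=0$, and Proposition~\ref{prop:tests} applies.
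\end{proof}

\section{Proof of the Criterion (Theorem 2)}

Clearly (a) implies (b). We prove three further implications.

\begin{proof}[Proof that (d) implies (c)]
Apply Theorem~\ref{thm:free} to each $\delta$, with $\kappa=0$ and $J_0$ the set of all simple roots of $H$. Then use~\eqref{eq:basis}.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Keep only the vectors $f$ of the given set that lie in some $V_\lambda^{N_H}$ with $\lambda\in\Lambda_I$. Since $V_\lambda=\bigcap F_i^{\lambda_i}$, there is a weight $d(f)\in\Lambda_I$ such that $f\in V_\lambda$ exactly when $\lambda\ge d(f)$. Let $-\delta(f)$ be the weight of $f$. Then
\begin{equation}
\label{eq:decomp}
V_\lambda|_H\cong\bigoplus_{d(f)\le\lambda}Z_{\bar\lambda-\delta(f)}.
\end{equation}
By~\eqref{eq:fit}, it suffices to find distinct MV-polytopes $P_f$ with $\eps(P_f)=d(f)$. We show that there are enough of them.

Let $n(d)$ be the number of MV-polytopes with $\eps(P)=d$, so that $\dim V_\lambda=\sum_{d\le\lambda}n(d)$. For $\eta\in\Lambda_I$, let $D_f(\eta)$ be the dimension of the summand of $V_{d(f)+\eta}$ indexed by $f$. Take dimensions in~\eqref{eq:decomp}, and form generating series in variables $(t_i)_{i\in I}$:
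\[
\sum_{d\in\Lambda_I}n(d)t^d=\sum_ft^{d(f)}h_f(t),\qquad
h_f(t)=\prod_{i\in I}(1-t_i)\sum_{\eta\in\Lambda_I}D_f(\eta)t^\eta.
\]
By the Weyl dimension formula, $D_f$ is a polynomial in the $\eta_i$ with nonnegative coefficients. For each $k\ge0$ the series $(1-t)\sum_{m\ge0}m^kt^m$ has nonnegative coefficients. So $h_f$ has nonnegative coefficients, and its constant term is $D_f(0)\ge1$. Hence $n(d)$ is at least the number of $f$ with $d(f)=d$.
\end{proof}

\begin{proof}[Proof that (b) implies (d)]
Fix a simple root $\beta$ of $H$. Let $a_i=\pair{\bar\omega_i}{\beta^\vee}\ge0$ and $s=|I\cap\supp\beta|$. We estimate in two ways the number of constituents at distance $j$ from the wall of $\beta$.

Let $\cV_I=\bigoplus_{\lambda\in\Lambda_I}V_\lambda$. Any factor in $\cV$ of a nonzero element of $\cV_I$ lies in $\cV_I$, so $\cV_I$ is factorial. The domain $\cB=\cV_I^{N_H}$ is finitely generated~\cite{Gr}. Write $\cB=\bigoplus_{j\ge0}\cB_j$, where $j$ is the weight for $\beta^\vee$. Then $\cB_0$ is a finitely generated algebra, and each $\cB_j$ is a finite torsion-free $\cB_0$-module. We claim that
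\begin{equation}
\label{eq:rank}
\operatorname{rank}_{\cB_0}\cB_j\le j+1.
\end{equation}

Let $U$ be the unipotent radical of the minimal parabolic subgroup of $H$ attached to $\beta$. Let $\Gamma=SL_2\ltimes U$, acting on $\cV_I$ through the root homomorphism of $\beta$ and the inclusion of $U$. Then $\cB_0=\cV_I^\Gamma$ and $\cB_j\cong(\cV_I\otimes S^j\C^2)^\Gamma$. Let $\mathbb F$ be the fraction field of $\cV_I$. The group $\Gamma$ is connected and has no nontrivial characters, and $\cV_I$ is factorial with only constant units. So an invariant fraction in lowest terms has invariant numerator and denominator, and $\mathbb F^\Gamma$ is the fraction field of $\cB_0$. Any $j+2$ invariant elements of $\mathbb F\otimes S^j\C^2$ satisfy a linear relation over $\mathbb F$. A shortest relation with one coefficient equal to $1$ has invariant coefficients. This proves~\eqref{eq:rank}.

Let $\cB_j'$ be the part of $\cB_j$ in degrees $\lambda\ge\kappa$. It is a $\cB_0$-submodule. Let $g_j(t)$ be its Hilbert series for the grading by $|\lambda|$. Discard the members of $\mathcal S$ that fit no $\lambda\in\Lambda_I$, and put $d(P)=\max(\eps(P),\kappa)$ for the others. By (b) and~\eqref{eq:fit},
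\[
\sum_jg_j(t)z^j=\prod_{i\in I}\frac1{1-tz^{a_i}}\;\sum_{P\in\mathcal S}t^{|d(P)|}z^{\pair{\overline{d(P)}-\delta(P)}{\beta^\vee}}.
\]
Let $k$ be least with $g_k\ne0$. Keeping only the terms of the last sum in which $z$ has exponent $k$, we get
\[
g_{k+j}(t)\ge p_j(t)\,g_k(t)\qquad(0<t<1),
\]
where the polynomial $p_j(t)$ is the coefficient of $z^j$ in $\prod_{i\in I,\,a_i>0}(1-tz^{a_i})^{-1}$.

As $t\to1$, the ratio $g_{k+j}(t)/g_k(t)$ tends to the ratio of the ranks of $\cB'_{k+j}$ and $\cB'_k$. The second rank is at least $1$, so~\eqref{eq:rank} gives $p_j(1)\le k+j+1$. Hence $\sum_{j\le m}p_j(1)=O(m^2)$. But this sum counts the lattice points in the $m$th dilate of an $s$-dimensional simplex. Therefore $s\le2$.
\end{proof}

\section{Proof for Symmetric Subgroups (Theorem 3)}

For a symmetric subgroup, the centralizer of $T_H$ in $G$ is a maximal torus. So $T$ is $\theta$-stable, and no root of $G$ vanishes on $T_H$. With our identification, $\bar\lambda=(\lambda+\theta\lambda)/2$.

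Let $\nu$ be dominant for $H$. Move it slightly to a $\theta$-fixed point that is regular for $G$ and lies in the interior of the chamber of $B_H$. This point defines a $\theta$-stable Borel subgroup containing $B_H$, and $\nu$ lies in its closed chamber. That proves the last statement of the theorem.

Now fix a $\theta$-stable $B\supset B_H$, and write $\theta\alpha_i=\alpha_{i'}$. If $i\ne i'$, then $e_i+\theta e_i$ is a root vector of $\h$ with root $\bar\alpha_i$. This root is simple, because the distinct $\bar\alpha_j$ are linearly independent and every positive root of $H$ is a sum of them. Its coroot is proportional to $\alpha_i^\vee+\alpha_{i'}^\vee$, so its support is $\{i,i'\}$. Let $J_0$ be the set of these roots.

Put $\kappa_i=0$ if $i\ne i'$. If $i=i'$, let $\kappa_i$ be the least nonnegative integer with $\kappa_i\ge\pair{\delta}{\alpha_i^\vee}$. For dominant $\lambda$, the weight $\bar\lambda-\delta$ lies in the closed chamber of $B$ exactly when $\lambda\ge\kappa$ and $\bar\lambda-\delta$ is $J_0$-dominant. In that case it is dominant for $H$.

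So Theorem~\ref{thm:free} applies with $I=\{1,\dots,r\}$. The space $A$ is finite-dimensional, since $\delta$ determines the height of the $T$-weights that restrict to it. For each element $f$ of a homogeneous basis of $\Rees(A)$, take the MV-polytope $\conv(Wd(f))-d(f)$. By~\eqref{eq:fit} and~\eqref{eq:basis}, this family has the required property. \qed

\section{Inequalities between Multiplicities}

Anderson used his rule to explain why a tensor product multiplicity is at most a weight multiplicity. Theorem~\ref{thm:local} extends this to every subgroup and to all mixed differences. For $S\subseteq\{1,\dots,r\}$ and a function $\varphi$ of a dominant weight, put
\[
\Delta_S\varphi(\kappa)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\varphi(\kappa+\omega_{S'}).
\]

\begin{theorem}
Let $\mu,\delta,\kappa$ be as in part 1 of Theorem~\ref{thm:local}. Put $c(\lambda)=c_{\lambda\mu}^{\bar\lambda+\mu-\delta}$, and let $m(\lambda)$ be the multiplicity of the $T_H$-weight $\bar\lambda-\delta$ in $V_\lambda$. Then, for every $S$,
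\[
0\le\Delta_Sc(\kappa)\le\Delta_Sm(\kappa).
\]
\end{theorem}

\begin{proof}
By inclusion and exclusion, $\Delta_Sm(\kappa)$ counts the $P\in\MV_\delta$ with $\max(\eps(P),\kappa)=\kappa+\omega_S$. Likewise $\Delta_Sc(\kappa)$ counts those among them that belong to $\MV(\mu,\delta,\kappa)$.
\end{proof}

For $|S|=1$ and $\mu=0$, the lower bound is the familiar monotonicity of branching multiplicities; see for example~\cite{Br}.

As an illustration, let $H$ be the image of $SL_a\times SL_b$ in $SL_{ab}$, with the basis of $\C^a\otimes\C^b$ ordered lexicographically and with $a,b$ large. For $k\le b$ the column $\omega_k=(1^k)$ restricts to the pair of partitions $((k),(1^k))$. Let $\eta_S$ be the partition with one column of each length in a finite set $S$ of positive integers, and let $n_S$ be its size. Then, for any three partitions $\lambda,\mu,\nu$ of the same size, the Kronecker coefficients satisfy
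\[
\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,g\bigl(\lambda+\eta_{S'},\ \mu+(n_{S'}),\ \nu+\eta_{S'}\bigr)\ \ge\ 0.
\]
The left side is the number of polytopes in a set specified by Definition~\ref{def:family}. We do not know how to decide membership in that set from the shape of the polytope alone.

\end{document}
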